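# EFFICIENT ESTIMATION OF VARYING COEFFICIENTS IN MARGINAL HAZARD MODELS UNDER UNKNOWN WITHIN-CLUSTER DEPENDENCE

Claude

*Autonomous unpublished manuscript*

The marginal hazard model with varying coefficients leaves the dependence among clustered failure times unspecified, and the available kernel estimators recover little of the information in that dependence. An estimator is constructed that combines the martingale residuals of all members of a cluster, with weights learned from the data. It is asymptotically normal and has the same leading bias as the local pseudo-partial likelihood estimator of Cai, Fan, Zhou and Zhou (2007). Its asymptotic covariance never exceeds that of their estimator or of their optimal weighted average, and it can be smaller by an arbitrarily large factor. A convolution theorem and a local asymptotic minimax bound show that this covariance is the smallest possible in the marginal model for the given kernel and bandwidth. No working correlation, copula or censoring model is required.

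*AMS subject classifications.* Primary 62G05; secondary 62G20, 62N02.

*Key words and phrases.* Convolution theorem, efficient score, marginal hazard model, martingale residual, multivariate failure time, varying coefficients.

**1. Introduction.** Failure times often come in groups, such as relatives in a cohort study, the two eyes of a patient or several endpoints of one trial participant. Marginal models, introduced for such data by Wei, Lin and Weissfeld [16], describe each hazard separately and make no attempt to describe the dependence. Cai, Fan, Zhou and Zhou [3] allowed the regression coefficients of a marginal model to be unknown smooth functions of an exposure variable. Their main result is the asymptotic normality of a local pseudo-partial likelihood estimator. They also proposed a weighted average of member-specific fits to reduce its variance. Neither procedure was shown to be efficient.

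Efficiency has since been studied from several directions. For independent observations, Chen, Lin and Zhou [7] improved the local partial likelihood of Fan, Lin and Zhou [9] by a global partial likelihood, and proved efficiency for linear functionals. For clustered observations, Cai, Fan, Jiang and Zhou [2] treated a partially linear version of the model, again by pseudo-partial likelihood. Yu and Lin [18] inserted a working correlation into kernel estimating equations and found that working independence is the best choice in that class. When the coefficients are constant, gains from weighting martingale residuals were studied by Cai and Prentice [4], Gray and Li [10], Chen, Chen and Ying [8] and Xue, Wang and Qu [17].

For uncensored regression, Lin and Carroll [12] had reached the same negative conclusion as [18]. Wang [15] overcame it by using the residuals of cluster members that lie outside the smoothing window; see Chen, Fan and Jin [6] for linear minimax properties. We know of no counterpart for marginal hazard models, and of no lower bound on the variance there. Two features make the problem harder. Each residual is a whole process, so the inverse correlation matrix becomes an operator that depends on all the covariates and on the censoring. Also, the residuals involve unspecified baseline hazards.

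This paper identifies the local information matrix of the model in [3], constructs an estimator that attains it, and proves the matching lower bound. The use of members outside the window is Wang's idea. The weights are estimated by a series method for optimal instruments, following Chamberlain [5] and Newey [13]. The geometry of sums of marginal score spaces goes back to Bickel, Ritov and Wellner [1].

Section 2 describes the estimator and its limiting distribution. Section 3 contains the comparison with [3] and the lower bound. Section 4 quantifies the gain in two examples, and Section 5 discusses the scope of the results. All proofs are collected in Section 6.

**2. The marginal model and an efficient estimator.** We observe $n$ independent, identically distributed clusters of $J$ members, and usually omit the cluster index. Member $j$ has failure time $T_j$, censoring time $C_j\le\tau$, an exposure $V_j$ and external covariates $Z_j(t)\in\mathbb R^p$. We record $X_j=T_j\wedge C_j$, $\Delta_j=1\{T_j\le C_j\}$ and the collection $\mathbf U$ of all exposures and covariate paths in the cluster. Put $q=p+1$, $W_j=(1,Z_j^T)^T$ and $\theta=(g,\beta^T)^T$. The model of [3] is

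$$
\lambda_j(t)=\lambda_{0j}(t)\exp\{\beta(V_j)^TZ_j(t)+g(V_j)\}=\lambda_{0j}(t)\exp\{\theta(V_j)^TW_j(t)\}.\tag{1}
$$

The exposures take values in $[0,1]$, and $g$ is identified by $\int_0^1g=0$.

Let $N_j(t)=\Delta_j1\{X_j\le t\}$, $Y_j(t)=1\{X_j\ge t\}$ and $\Lambda_{0j}(t)=\int_0^t\lambda_{0j}$. Write

$$
r_j(t;\vartheta)=Y_j(t)e^{\vartheta(V_j)^TW_j(t)},\qquad r_j=r_j(\cdot;\theta),\qquad M_j(t)=N_j(t)-\int_0^tr_j\,d\Lambda_{0j}.
$$

The *marginal model* $\mathcal P$ consists of the laws under which each $M_j$ is a martingale for the filtration generated by $\mathbf U$ and the history of member $j$. This holds when (1) is the hazard given $\mathbf U$ and each $C_j$ is independent of $T_j$ given $\mathbf U$. The true law is $P$, and $\mathbb P_n$ denotes the average over clusters. Time integrals are over $(0,\tau]$.

2.1. *Estimation.* A *kernel* is any bounded measurable function $K$ that vanishes outside $[-1,1]$, and $K_h(x)=K(x/h)/h$. Fix $v\in(0,1)$. The estimator is computed in three steps.

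*Step 1: an undersmoothed pilot.* Divide $[0,1]$ into $m=\lceil n^{1/4}\rceil$ equal cells. Let $\mathcal S$ be the space of $\mathbb R^q$-valued functions that are affine on each cell and whose first coordinate integrates to zero. In the spirit of Huang [11], let $\tilde\theta$ maximize over $\mathcal S$ the concave function

$$
\ell(\vartheta)=\sum_j\mathbb P_n\int\big\{\vartheta(V_j)^TW_j(t)-\log\mathbb P_nr_j(t;\vartheta)\big\}\,dN_j(t).\tag{2}
$$

Let $d\tilde\Lambda_j=\mathbb P_ndN_j/\mathbb P_nr_j(\cdot;\tilde\theta)$ and $d\tilde M_j=dN_j-r_j(\cdot;\tilde\theta)\,d\tilde\Lambda_j$.

*Step 2: weights.* Consider the variables $t/\tau$, the $V_j$, and the coordinates of $Z_j(s)$ for rational $s/\tau$, scaled to lie in $[-1,1]$. Let $\psi_1(t,\mathbf U),\psi_2(t,\mathbf U),\dots$ enumerate the monomials in these variables. By the Stone–Weierstrass theorem, their span is dense in $L^2$ of every finite measure.

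Let $\tilde{\mathbf R}$ be the vector with entries $\int\psi_l\,d\tilde M_j$, for $j\le J$ and $l\le L$. Let $\mathbf D_k$ be the $JL\times q$ matrix whose row $(j,l)$ is $1\{j=k\}\int\psi_lW_k^T\,dN_k$. With $\omega_k=(2h)^{-1}1\{|V_k-v|\le h\}$, put

$$
\hat{\mathbf B}_k=\big(\mathbb P_n\omega_k\tilde{\mathbf R}\tilde{\mathbf R}^T+L^{-1}\mathrm{Id}\big)^{-1}\mathbb P_n\omega_k\mathbf D_k,\qquad \hat S_k=\hat{\mathbf B}_k^T\tilde{\mathbf R}.\tag{3}
$$

*Step 3: one update.* Writing $x^{\otimes2}=xx^T$, put $\hat{\mathcal I}=2h\,\mathbb P_n(\sum_k\omega_k\hat S_k)^{\otimes2}$ and

$$
\hat\theta_K(v)=\int K_h(u-v)\tilde\theta(u)\,du+\hat{\mathcal I}^{-1}\,\mathbb P_n\sum_kK_h(V_k-v)\hat S_k.\tag{4}
$$

One global fit serves all values of $v$. After that, only linear systems have to be solved.

2.2. *Assumptions and notation.* Let $\|f\|_{BV}$ be the supremum norm of $f$ plus its total variation on $[0,\tau]$. A *weight* is a collection $a=(a_1,\dots,a_J)$ of functions of $(t,\mathbf U)$. Put

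$$
M(a)=\sum_j\int a_j\,dM_j,\qquad \|a\|^2=\sum_jE\int a_j^2r_j\,d\Lambda_{0j},
$$

and let $\mathbb H$ be the Hilbert space of weights with $\|a\|<\infty$. The martingale isometry gives $EM(a)^2\le J\|a\|^2$. We use the following conditions.

(i) The paths $Z_j$ are left continuous, and $\|Z_j\|_{BV}$ is bounded by a constant.

(ii) Each $V_j$ has a bounded density $f_j$. For $j\ne k$, the law of $(V_j,V_k)$ restricted to $\{V_j\ne V_k\}$ has a bounded density.

(iii) $\theta$ has a Lipschitz derivative on $[0,1]$, and $0<\Lambda_{0j}(\tau)<\infty$ for each $j$.

(iv) $P(X_j=\tau)>0$ for each $j$. For at least one $j$, the eigenvalues of $f_j(u)E\{Y_j(t)W_j(t)^{\otimes2}\mid V_j=u\}$ are bounded away from zero, uniformly in $u$ and $t$.

(v) There is a $\kappa>0$ such that $EM(a)^2\ge\kappa\|a\|^2$ for all $a\in\mathbb H$.

(vi) $h\to0$, $nh\to\infty$, $L\to\infty$, and $L^s\{h+(nh)^{-1}\}\to0$ for every $s$.

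Condition (ii) allows exposures that are specific to members, shared by the cluster, or tied at random. For $h\asymp n^{-\gamma}$ with $0<\gamma<1$, one may take $L=\lceil\log n\rceil$ in (vi).

Condition (v) is the analogue of a nonsingular correlation matrix. Suppose, for example, that the vectors $(T_j)$ and $(C_j)$ are independent given $\mathbf U$, and that the conditional law of $(T_j\wedge\tau)_j$ is at least $\kappa$ times the product of its margins. Given $\mathbf U$ and $(C_j)$, the $j$th term of $M(a)$ is a centered function of $T_j\wedge\tau$, so (v) follows. This covers every survival copula whose density is bounded away from zero on compact subsets of $(0,1]^J$, including the Clayton model used in [3].

By (v) and the Riesz theorem, for each $k$ there is a unique $\mathbb R^q$-valued weight $a^k$ such that $S_k=M(a^k)$ satisfies

$$
E\{S_kM(a)\}=E\int a_kW_k\,dN_k\qquad\text{for all }a\in\mathbb H.\tag{5}
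$$

The *local information* is the symmetric matrix

$$
\mathcal I(u)=\sum_{j,k}f_j(u)\,E\big(S_kS_j^T1\{V_k=V_j\}\mid V_j=u\big).\tag{6}
$$

Call $v$ *regular* if it is a Lebesgue point of $\mathcal I$ and if, for each $k$ and each $\eta>0$, some finite linear combination $a$ of the monomials satisfies $\limsup_{h\to0}E\,\omega_k|S_k-M(a)|^2<\eta$. This is a mild requirement.

PROPOSITION 1. *Under* (i)–(v), *almost every $v$ is regular. Every $v\in(0,1)$ is regular if, in addition:*

- *the covariates do not depend on time, and $P(X_j=\tau\mid\mathbf U)$ is bounded away from zero;*
- *the law of $(X_j,\Delta_j)_j$ given $\mathbf U=\mathbf u$ is continuous in total variation on the support of $\mathbf U$;*
- *the measures $f_j(u)P(\mathbf U\in\cdot\,,V_k=V_j\mid V_j=u)$ are weakly continuous in $u$.*

2.3. *Asymptotic properties.* Put $\theta_K(v)=\int K_h(u-v)\theta(u)\,du$.

THEOREM 1 (Asymptotic normality). *Assume* (i)–(vi) *and let $v$ be regular. Then $\mathcal I(v)$ is positive definite and $\hat{\mathcal I}\to\mathcal I(v)$ in probability. For every kernel $K$,*

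$$
\hat\theta_K(v)-\theta_K(v)=\mathcal I(v)^{-1}\,\mathbb P_n\sum_kK_h(V_k-v)S_k+o_P\{(nh)^{-1/2}\},\tag{7}
$$

*and*

$$
\sqrt{nh}\,\{\hat\theta_K(v)-\theta_K(v)\}\xrightarrow{\mathcal L}N\Big(0,\ \mathcal I(v)^{-1}\int K^2\Big).
$$

*The convergence is joint over finitely many kernels, with cross-covariance $\mathcal I(v)^{-1}\int KK^*$ for kernels $K$ and $K^*$.*

For a symmetric density $K$, let $\mu_2=\int x^2K$, $\nu_i=\int x^iK^2$ and $K_1(x)=xK(x)/\mu_2$. Estimate $\theta(v)$ by $\hat\theta(v)=\hat\theta_K(v)$, and $\theta'(v)$ by $\hat\theta'(v)=h^{-1}\hat\theta_{K_1}(v)$.

COROLLARY 1. *If, in addition, $\theta''(v)$ exists and $nh^5$ is bounded, then*

$$
\sqrt{nh}\begin{pmatrix}\hat\theta(v)-\theta(v)-\tfrac12h^2\mu_2\theta''(v)\\ h\{\hat\theta'(v)-\theta'(v)\}\end{pmatrix}\xrightarrow{\mathcal L}N\left(0,\begin{pmatrix}\nu_0\,\mathcal I(v)^{-1}&0\\0&\nu_2\mu_2^{-2}\,\mathcal I(v)^{-1}\end{pmatrix}\right).
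$$

This is the counterpart of Theorem 3 in [3], and the bias is the one derived in the proof of that theorem. It also covers $g(v)$ itself, for which [3] gives no limiting distribution. Standard errors come directly from $\hat{\mathcal I}$.

**3. Efficiency.**

3.1. *Comparison with the local pseudo-partial likelihood.* The information that is available when the members are independent is

$$
\mathcal I_0(u)=\sum_kf_k(u)\,E\Big(\int W_k^{\otimes2}\,dN_k\Bigm|V_k=u\Big).
$$

THEOREM 2. *Assume* (i)–(vi), *let $v$ be regular, and let $K$ be a kernel with $\nu=\int K^2$. For bounded vector-valued weights $c_j$, put $\Psi_n=\sum_jK_h(V_j-v)\int c_j\,dM_j$. Suppose that $hE\Psi_n^{\otimes2}\to\Sigma$ and that*

$$
\sum_jf_j(u)\,E\Big(\int c_jW_j^T\,dN_j\Bigm|V_j=u\Big)\to A\qquad\text{as }u\to v.
$$

(a) *Then $\nu A\,\mathcal I(v)^{-1}A^T\le\Sigma$.*

(b) *If $P(V_j=V_k)=0$ for $j\ne k$ and $\mathcal I_0$ is continuous at $v$, then $\nu A\,\mathcal I_0(v)^{-1}A^T\le\Sigma$, and for almost every $u$,*

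$$
\mathcal I(u)-\mathcal I_0(u)=\sum_kf_k(u)\,E\Big\{\Big(S_k-\int W_k\,dM_k\Big)^{\otimes2}\Bigm|V_k=u\Big\}.
$$

(c) *In the setting of* (b), *suppose that the covariates do not depend on time, and that for each $k$ there is an $l\ne k$ with $|\mathrm{corr}\{M_k(\tau),M_l(\tau)\mid\mathbf U\}|\ge\varrho$ almost surely. Then*

$$
\nu A\,\mathcal I(v)^{-1}A^T\le(1-\varrho^2)\,\Sigma.
$$

The estimators of [3] have leading terms of the form $\mathbb P_n\Psi_n$; see the proof of their Theorems 2 and 3. Put $\bar Z_j(t)=E\{r_j(t)Z_j(t)\mid V_j=v\}/E\{r_j(t)\mid V_j=v\}$ and

$$
F_j=f_j(v)\,E\Big\{\int(Z_j-\bar Z_j)^{\otimes2}\,dN_j\Bigm|V_j=v\Big\}.
$$

Their estimator of $\beta(v)$ has $c_j=(\sum_kF_k)^{-1}(Z_j-\bar Z_j)$. Their weighted average has $c_j=\mathbf C_jF_j^{-1}(Z_j-\bar Z_j)$, where the matrices $\mathbf C_j$ sum to the identity. Under their continuity conditions, $A=(0,\mathrm{Id}_p)$ in both cases, so $\nu A\mathcal I(v)^{-1}A^T$ is the asymptotic covariance of our $\hat\beta(v)$. Their slope estimator corresponds to the kernel $K_1$, with $c_j=\mathcal I_0(v)^{-1}W_j$ and $A=\mathrm{Id}_q$.

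Thus the new estimator is at least as precise as each of these, for every choice of the $\mathbf C_j$. By (b) and (5), when there are no ties, $\mathcal I=\mathcal I_0$ only if each $\int W_k\,dM_k$ is conditionally uncorrelated with every martingale integral of the other members.

3.2. *A lower bound.* For a smooth function $\phi:\mathbb R\to\mathbb R^q$ supported in $(-1,1)$, put

$$
\theta_{n,\phi}(u)=\theta(u)+(nh)^{-1/2}\phi\{(u-v)/h\},\qquad t_n(\phi)=\int K_h(u-v)\theta_{n,\phi}(u)\,du.
$$

Restoring the normalization $\int g=0$ moves a constant of order $(h/n)^{1/2}$ into the baseline hazards, and changes none of the limits below.

THEOREM 3 (Efficiency). *Assume* (i)–(vi) *and let $v$ be regular. There are laws $P_{n,\phi}\in\mathcal P$, with coefficient function $\theta_{n,\phi}$ and with the covariate distribution and baseline hazards of $P=P_{n,0}$, such that under $P$*

$$
\log\frac{dP_{n,\phi}^n}{dP^n}=\sqrt{\frac nh}\ \mathbb P_n\sum_k\phi\Big(\frac{V_k-v}h\Big)^TS_k-\frac12\int\phi^T\mathcal I(v)\phi+o_P(1).\tag{8}
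$$

*Let $\Xi\sim N(0,\mathcal I(v)^{-1}\int K^2)$, and let $\check\theta_n$ be any sequence of estimators.*

(a) *If $\sqrt{nh}\{\check\theta_n-t_n(\phi)\}$ has the same limit law under $P^n_{n,\phi}$ for all $\phi$, then this law is that of $\Xi$ plus an independent random vector.*

(b) *For every loss function $w\ge0$ with closed, convex, symmetric sublevel sets,*

$$
\sup_F\ \liminf_{n\to\infty}\ \max_{\phi\in F}\ E_{n,\phi}\,w\big(\sqrt{nh}\{\check\theta_n-t_n(\phi)\}\big)\ge Ew(\Xi),
$$

*where $F$ ranges over finite sets.*

(c) *The estimator $\hat\theta_K(v)$ satisfies the hypothesis of* (a) *with limit $\Xi$. It attains equality in* (b) *for bounded continuous $w$.*

The hypothesis of (a) says that the estimator has the smoothing bias of the kernel $K$ under all local alternatives. A smaller variance can therefore be obtained only by changing the bias.

**4. Examples.** In both examples the covariates are constant in time, the exposures have no ties, and censoring occurs only at $\tau$.

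4.1. *The Clayton model.* Let $E_j$ be the cumulative hazard of member $j$ at its failure time. In the Clayton model, given $\mathbf U$, each pair $(E_k,E_l)$ has survival function $(e^{\alpha s}+e^{\alpha t}-1)^{-1/\alpha}$ with $\alpha>0$. The margins are unit exponential, so the correlation is

$$
\varrho_\alpha=\int_0^\infty\!\!\int_0^\infty(e^{\alpha s}+e^{\alpha t}-1)^{-1/\alpha}\,ds\,dt-1.
$$

As $\min_j\Lambda_{0j}(\tau)\to\infty$, we have $M_j(\tau)\to1-E_j$ in conditional mean square, uniformly in $\mathbf U$. For long follow-up, Theorem 2(c) therefore applies with any $\varrho<\varrho_\alpha$.

Take $\alpha=1$, for which Kendall's tau is $1/3$. The substitution $x=1-e^{-s}$, $y=1-e^{-t}$ gives

$$
\varrho_1=\int_0^1\!\!\int_0^1\frac{dx\,dy}{1-xy}-1=\frac{\pi^2}6-1.
$$

So for long follow-up the new covariance is at most $0.59$ times that of either estimator in [3]. As $\alpha\to\infty$, the integrand tends to $e^{-\max(s,t)}$ and is bounded by it. Hence $\varrho_\alpha\to1$, and the ratio of variances can be made arbitrarily small.

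4.2. *A common shock.* Let $J=2$ and $\theta=0$, with equal baseline hazards. Suppose that $T_1=T_2$ with probability $\varrho<1$, and that they are independent otherwise. Then $S_1=W_1\{M_1(\tau)-\varrho M_2(\tau)\}/(1-\varrho^2)$ solves (5), and $S_2$ is obtained by symmetry. Thus $\mathcal I=\mathcal I_0/(1-\varrho^2)$, and the constant in Theorem 2(c) cannot be improved.

**5. Concluding remarks.** The local precision attainable in the marginal model is described by $\mathcal I(v)$, and it can be reached without modelling the dependence. The weights in (3) need not converge at any particular rate.

Our conditions differ from those of [3] in both directions. We need fewer derivatives of $\theta$ and allow a wider range of bandwidths. On the other hand, we need smoothness on all of $[0,1]$, because members outside the window are used. We also impose the nondegeneracy in (ii) and (v), and take the exposure to be fixed in time.

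Theorem 3 is a bound for $\mathcal P$, in which censoring is independent of failure member by member. If the whole vector of censoring times is assumed independent of the whole vector of failure times, Theorems 1 and 2 still hold. So does Theorem 3 when the censoring times are functions of $\mathbf U$, since our alternatives then preserve them. For that smaller model with random censoring we do not claim optimality. All results are asymptotic, and the finite-sample choice of $L$ is not studied here.

**6. Proofs.** The letters $c$ and $C$ denote positive constants, and $K_k$ abbreviates $K_h(V_k-v)$. Norms of matrices are Frobenius norms unless stated otherwise. A bounded function of $\mathbf U$ can be moved inside $M(\cdot)$. Hence (v) and (5) also hold conditionally on $\mathbf U$, and $dN_k$ may be replaced by $r_k\,d\Lambda_{0k}$ in (5).

LEMMA 1. *$E(|S_k|^2\mid\mathbf U)$ is bounded. If $v$ is regular, then $\mathcal I(v)$ is positive definite, and for kernels $K$ and $K^*$,*

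$$
hE\Big(\sum_kK_kS_k\Big)\Big(\sum_jK^*_jS_j\Big)^T\to\mathcal I(v)\int KK^*.
$$

PROOF. Apply the conditional form of (5) with $a$ equal to a coordinate of $a^k$. The Cauchy–Schwarz inequality and (v) give $E(|S_k|^2\mid\mathbf U)\le C\,E(|S_k|^2\mid\mathbf U)^{1/2}$. This proves the first claim, and shows that $\mathcal I$ is bounded.

In the display, the terms with $V_k=V_j$ contribute $\int K(x)K^*(x)\mathcal I(v+hx)\,dx$, which converges to the stated limit. By (ii), two distinct exposures both fall in the window with probability $O(h^2)$. The remaining terms are therefore $O(h)$.

Now let $\delta(u)=h^{-1/2}1\{|u-v|\le h\}x$ with $x\in\mathbb R^q$. Put $S=\sum_k\delta(V_k)^TS_k$ and $S_0=\sum_k\delta(V_k)^T\int W_k\,dM_k$. By (5) and (iv),

$$
ESS_0=b:=\int\delta^T\mathcal I_0\delta\ge c|x|^2,\qquad ES_0^2\le Jb.
$$

Hence $ES^2\ge b/J$. Since $ES^2\to2x^T\mathcal I(v)x$, the matrix $\mathcal I(v)$ is positive definite. □

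Let $\mathbf R$ be the vector with entries $\int\psi_l\,dM_j$; these entries are uniformly bounded. Put

$$
\mathbf B_k=(E\omega_k\mathbf R\mathbf R^T+L^{-1}\mathrm{Id})^{-1}E\omega_k\mathbf D_k,\qquad S_{k,n}=\mathbf B_k^T\mathbf R=M(a^k_n).
$$

LEMMA 2. *If $v$ is regular, then $\|\mathbf B_k\|^2\le CL$, $|S_{k,n}|\le CL$ and $E\omega_k|S_{k,n}-S_k|^2\to0$.*

PROOF. By (5), $E\omega_k\mathbf D_k=E\omega_k\mathbf RS_k^T$. Hence $\mathbf B_k$ minimizes

$$
E\omega_k|S_k-\mathbf B^T\mathbf R|^2+L^{-1}\|\mathbf B\|^2.
$$

Comparison with $\mathbf B=0$ gives the two bounds. Comparison with the coefficients of a fixed approximant from the definition of regularity shows that the minimum has upper limit at most $\eta$, for every $\eta>0$. □

The next lemma shows that linear functionals of the pilot are accurate to order $n^{-1/2}$. Write $e=\tilde\theta-\theta$. In expressions such as $P\{G^Te(V_j)\}$, the function $e$ is held fixed. For a function $G$ of one cluster, (ii) gives

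$$
P\{G^Te(V_j)\}=\int w^Te,\qquad w(u)=f_j(u)E(G\mid V_j=u),\qquad\|w\|_2^2\le CE|G|^2.\tag{9}
$$

We also use the following consequence of integration by parts, valid when $F(0)=0$:

$$
\Big|\int f\,dF\Big|\le C\|f\|_{BV}\|F\|_\infty.\tag{10}
$$

LEMMA 3. *Assume* (i)–(iv). *The pilot exists and is unique with probability tending to one. For each $\eta>0$ there are a constant $C$ and events $\Omega_n$ with $\liminf P(\Omega_n)\ge1-\eta$ such that $\|e\|_\infty\le Cn^{-1/4}$ on $\Omega_n$ and, for all nonrandom $w$ and all functions $G$ of one cluster,*

$$
E\,1_{\Omega_n}\Big(\int w^Te\Big)^2\le\frac{C\|w\|_2^2}n,\qquad E\,1_{\Omega_n}\big[(\mathbb P_n-P)\{G^Te(V_j)\}\big]^2\le\frac{CE|G|^2}{n^{3/2}}.\tag{11}
$$

*Moreover, $\|\tilde\Lambda_j-\Lambda_{0j}\|_\infty=O_P(n^{-1/2})$.*

PROOF. Let the columns of $\Phi(u)$ be an orthonormal basis of $\mathcal S$, and identify elements of $\mathcal S$ with their coefficient vectors. Then $\dim\mathcal S\le Cm$, $\|\Phi(u)\|^2\le Cm$, and $\|\gamma\|_\infty\le Cm^{1/2}\|\gamma\|_2$ on $\mathcal S$. The cellwise $L^2$ projection $\theta^*$ of $\theta$ on affine functions belongs to $\mathcal S$. By (iii), $e^*=\theta^*-\theta$ satisfies $\|e^*\|_\infty\le Cm^{-2}\le Cn^{-1/2}$.

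By (iv), with probability tending to one, every $\mathbb P_nr_j(t;\vartheta)$ is bounded away from zero, uniformly in $t$ and in $\|\vartheta-\theta\|_\infty\le1$. For fixed $j$, the processes $M_j$ of the $n$ clusters are orthogonal martingales. All martingale bounds below are applied for one $j$ at a time and then added.

(a) *The score.* For a function $\gamma$, put $\gamma_j(t)=\gamma(V_j)^TW_j(t)$. Let $\bar\gamma_j(t)$ be its sample mean with weights proportional to $r_j(t)$. Then

$$
\dot\ell(\theta)\gamma=\sum_j\mathbb P_n\int(\gamma_j-\bar\gamma_j)\,dM_j,\qquad E\{\dot\ell(\theta)\gamma\}^2\le C\|\gamma\|_2^2/n.\tag{12}
$$

So the vector $\zeta\in\mathcal S$ that represents $\dot\ell(\theta)$ on $\mathcal S$ has norm $O_P\{(m/n)^{1/2}\}=O_P(n^{-3/8})$.

(b) *The Hessian.* The form $H_\vartheta=-\ddot\ell(\vartheta)$ is given by

$$
H_\vartheta(\gamma,\gamma)=\sum_j\int\mathrm{Var}_{t,\vartheta}(\gamma_j)\,\mathbb P_ndN_j(t),
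$$

where the sample variance uses weights proportional to $r_j(t;\vartheta)$. Its population version at $\theta$ is

$$
H(\gamma,\gamma)=\sum_j\int\min_xE\{r_j(\gamma_j-x)^2\}\,d\Lambda_{0j}.
$$

Subtracting a constant from the first coordinate of $\gamma\in\mathcal S$ cannot decrease $\|\gamma\|_2$. So (iv) gives $c\|\gamma\|_2^2\le H(\gamma,\gamma)\le C\|\gamma\|_2^2$ on $\mathcal S$.

To compare $H_\theta$ with $H$, split $\mathbb P_ndN_j$ into $\mathbb P_ndM_j$ and $\mathbb P_nr_j\,d\Lambda_{0j}$. The sample covariance matrix of $\Phi(V_j)^TW_j(t)$ is predictable and has norm at most $Cm$. The first part is therefore $O_P(mn^{-1/2})$.

For the second part, put $Q_s(t)=\mathbb P_nr_j\{\Phi(V_j)^TW_j\}^{\otimes s}$ for $s=0,1,2$. Then $E\|Q_s-EQ_s\|^2\le Cm^s/n$ and $|Q_1|\le Cm^{1/2}$. The integrand is $Q_2-Q_1^{\otimes2}/Q_0$. On the event where $Q_0$ is bounded below, it differs from its population version by at most $C\sum_sm^{1-s/2}\|Q_s-EQ_s\|$. Integrating and taking expectations, we obtain $\|H_\theta-H\|=O_P(mn^{-1/2})=O_P(n^{-1/4})$.

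Replacing $\theta$ by $\vartheta$ multiplies the normalized weights by factors between $\exp(\pm C\|\vartheta-\theta\|_\infty)$. A variance is a minimum of weighted second moments, so it changes by at most the same factors. Thus, in operator norm on $\mathcal S$ and uniformly over $\|\vartheta-\theta\|_\infty\le1$,

$$
\|H_\vartheta-H\|_{\rm op}=O_P(1)\,\big(\|\vartheta-\theta\|_\infty+n^{-1/4}\big).\tag{13}
$$

(c) *Expansion of the pilot.* We have $H_\vartheta(e^*,e^*)\le C\|e^*\|_\infty^2$. The Cauchy–Schwarz inequality and (13) then give $\dot\ell(\theta^*)=\zeta+O_P(n^{-1/2})$ on $\mathcal S$.

On the ball $\|\vartheta-\theta^*\|_2\le An^{-3/8}$ we have $\|\vartheta-\theta\|_\infty=O(n^{-1/4})$. There $H_\vartheta\ge(c/2)\mathrm{Id}$ with probability tending to one. For large $A$, Taylor's formula shows that $\ell<\ell(\theta^*)$ on the boundary of the ball, with probability as close to one as we wish. By concavity the maximizer exists, is unique and lies in the ball. Hence

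$$
\|\tilde\theta-\theta^*\|_2=O_P(n^{-3/8}),\qquad\|e\|_\infty=O_P(n^{-1/4}).
$$

Expanding $\dot\ell(\tilde\theta)=0$ about $\theta^*$ and using (13), we obtain

$$
\|e-H^{-1}\zeta\|_2=O_P(n^{-1/2}+n^{-1/4}n^{-3/8})=O_P(n^{-1/2}).
$$

Let $\Omega_n$ be the event on which these three bounds hold with a large constant.

Let $\Pi$ be the orthogonal projection on $\mathcal S$. Then $\int w^TH^{-1}\zeta=\dot\ell(\theta)(H^{-1}\Pi w)$, so (12) gives the first inequality in (11). For the second,

$$
|(\mathbb P_n-P)\{G^Te(V_j)\}|\le\|\tilde\theta-\theta^*\|_2\,|(\mathbb P_n-P)\Phi(V_j)^TG|+|(\mathbb P_n-P)G^Te^*(V_j)|.
$$

On $\Omega_n$, the right side has second moment at most $C(n^{-3/4}m/n+n^{-2})E|G|^2$, as required.

(d) *The baseline hazard.* Put $D(t)=\mathbb P_n\{r_j(t;\tilde\theta)-r_j(t)\}$. With probability tending to one,

$$
\|\tilde\Lambda_j-\Lambda_{0j}\|_\infty\le\sup_t\Big|\int_0^t\frac{\mathbb P_ndM_j}{\mathbb P_nr_j}\Big|+C\int|D|\,d\Lambda_{0j}+C\Big|\int|D|\,\mathbb P_ndM_j\Big|.
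$$

The first term and $\|\mathbb P_nM_j\|_\infty$ are $O_P(n^{-1/2})$ by Doob's inequality. By (i), $\|D\|_{BV}\le C\|e\|_\infty$, so (10) shows that the last term is $O_P(n^{-3/4})$.

Finally, $D(t)=\mathbb P_n\{r_j(t)W_j(t)^Te(V_j)\}+O(\|e\|_\infty^2)$. By (9) and (11), $E1_{\Omega_n}|D(t)|\le Cn^{-1/2}$ for every $t$. The middle term is thus $O_P(n^{-1/2})$ by Fubini's theorem. □

PROOF OF PROPOSITION 1. Choose finite combinations $a_{(s)}$ of monomials with $\sum_sE|S_k-M(a_{(s)})|^2<\infty$. The functions

$$
d_s(u)=f_k(u)E\{|S_k-M(a_{(s)})|^2\mid V_k=u\}
$$

tend to zero almost everywhere. Almost every $v$ is also a Lebesgue point of $\mathcal I$ and of every $d_s$. At such a point, $E\omega_k|S_k-M(a_{(s)})|^2\to d_s(v)$ as $h\to0$. This proves the first assertion.

For the second, let $P_{\mathbf u}$ be the conditional law and let $\mathbb H_0=\prod_jL^2(\Lambda_{0j})$. The form $E_{\mathbf u}M(a)M(a')$ defines an operator $Q_{\mathbf u}$ on $\mathbb H_0$, with $c\,\mathrm{Id}\le Q_{\mathbf u}\le C\,\mathrm{Id}$. These bounds and the martingale property hold for almost every $\mathbf u$. They extend to the whole compact support by continuity, applied first to a countable dense set of bounded weights.

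For bounded $a$, the variable $M(a)$ is bounded. The Cauchy–Schwarz inequality with respect to $|P_{\mathbf u}-P_{\mathbf u'}|$ gives

$$
\|(Q_{\mathbf u}-Q_{\mathbf u'})a\|_{\mathbb H_0}\le C\|a\|_\infty\big(\|P_{\mathbf u}-P_{\mathbf u'}\|^{1/2}+|\mathbf u-\mathbf u'|\big).
$$

So $Q_{\mathbf u}$ is strongly continuous, and hence so is $Q_{\mathbf u}^{-1}$. The conditional right side of (5) is a functional on $\mathbb H_0$ that is norm continuous in $\mathbf u$. Therefore $\mathbf u\mapsto a^k(\cdot,\mathbf u)$ is continuous into $\mathbb H_0^q$.

By the Stone–Weierstrass theorem, this map is a uniform limit of polynomial weights, which gives the approximation property. Also, $E(S_kS_j^T\mid\mathbf U=\mathbf u)$ is continuous in $\mathbf u$, so $\mathcal I$ is continuous by the last assumption. □

PROOF OF THEOREM 1. Write $O_P^*(x_n)$ for a term that is $O_P(L^sx_n)$ for some fixed $s$. Put $\varepsilon=(nh)^{-1/2}$. Since $n^{-1/2}\le h+(nh)^{-1}$, condition (vi) gives

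$$
O_P^*(n^{-1/2})=o_P(\varepsilon),\qquad O_P^*(n^{-1/4}+\varepsilon)=o_P(1).
$$

(a) *The residuals and the weights.* We have

$$
\int\psi_l\,d\tilde M_j=\int\psi_l\,dM_j-\int\psi_l\{r_j(\cdot;\tilde\theta)-r_j\}\,d\Lambda_{0j}-\int\psi_lr_j(\cdot;\tilde\theta)\,d(\tilde\Lambda_j-\Lambda_{0j}).
$$

By (10) and Lemma 3, the last term is $O_P(n^{-1/2})$, uniformly over $l$ and over the clusters. So is the error in linearizing the middle term, because $\|e\|_\infty^2=O_P(n^{-1/2})$. Therefore, uniformly over the clusters,

$$
\tilde{\mathbf R}=\mathbf R-\sum_j\mathbf G_je(V_j)+O_P^*(n^{-1/2}).\tag{14}
$$

Here $\mathbf G_j$ has rows $(j,l)$ equal to $\int\psi_lr_jW_j^T\,d\Lambda_{0j}$, and its other rows are zero.

The entries of $\mathbb P_n\omega_k\mathbf R\mathbf R^T$ and $\mathbb P_n\omega_k\mathbf D_k$ have variances $O(\varepsilon^2)$. The inverse matrix in (3) has operator norm at most $L$. With (14) and Lemma 2, this gives

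$$
\hat{\mathbf B}_k-\mathbf B_k=O_P^*(n^{-1/4}+\varepsilon),\tag{15}
$$

and the same bound holds for $\hat S_k-S_{k,n}$, uniformly over the clusters.

Hence $\hat{\mathcal I}=2h\,\mathbb P_n(\sum_k\omega_kS_{k,n})^{\otimes2}+o_P(1)$. The entries of the leading term have variances $O(L^4\varepsilon^2)$. Its mean tends to $\mathcal I(v)$ by Lemmas 1 and 2. So $\hat{\mathcal I}\to\mathcal I(v)$ in probability.

(b) *The correction term.* By (14) and the second inequality in (11),

$$
\mathbb P_nK_k\tilde{\mathbf R}=\mathbb P_nK_k\mathbf R-\sum_jP\{K_k\mathbf G_je(V_j)\}+O_P^*(n^{-1/2}+n^{-1/4}\varepsilon).
$$

The first term on the right has mean zero and is $O_P^*(\varepsilon)$. The second is $O_P^*(\varepsilon)$ by (9) and (11). In view of (15), replacing $\hat{\mathbf B}_k$ by $\mathbf B_k$ in $\mathbb P_nK_k\hat S_k$ costs only $o_P(\varepsilon)$. Thus

$$
\mathbb P_n\sum_kK_k\hat S_k=\mathbb P_n\sum_kK_kS_{k,n}-\int w_n(u)e(u)\,du+o_P(\varepsilon),\tag{16}
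$$

where $w_n$ is the nonrandom matrix function

$$
w_n(u)=\sum_{j,k}f_j(u)\,E\Big(K_k\int a^k_{n,j}W_j^Tr_j\,d\Lambda_{0j}\Bigm|V_j=u\Big).
$$

Since $K_k^2\le C\omega_k/h$, Lemma 2 shows that

$$
\mathbb P_nK_k(S_{k,n}-S_k)=o_P(\varepsilon).\tag{17}
$$

(c) *Cancellation of the pilot error.* Define $w_n^\circ$ in the same way as $w_n$, with $a^k$ in place of $a^k_n$. By (9), condition (v) and Lemma 2,

$$
\|w_n-w_n^\circ\|_2^2\le Ch^{-1}\sum_kE\omega_k|S_{k,n}-S_k|^2=o(h^{-1}).
$$

Equation (5) for $S_j$, applied with $a=a^k$, gives

$$
w_n^\circ(u)=\sum_{j,k}f_j(u)E(K_kS_kS_j^T\mid V_j=u).
$$

The part with $V_k=V_j$ equals $K_h(u-v)\mathcal I(u)$. The part with $V_k\ne V_j$ is bounded, by (ii) and Lemma 1. As $\mathcal I$ is bounded and $v$ is a Lebesgue point, it follows that

$$
\|w_n-K_h(\cdot-v)\mathcal I(v)\|_2=o(h^{-1/2}).
$$

Put $e_K=\int K_h(u-v)e(u)\,du$. By (11), $e_K=O_P(\varepsilon)$ and $\int w_ne=\mathcal I(v)e_K+o_P(\varepsilon)$. Inserting this, (16) and (17) into (4) yields

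$$
\hat\theta_K(v)-\theta_K(v)=e_K+\hat{\mathcal I}^{-1}\Big\{\mathbb P_n\sum_kK_kS_k-\mathcal I(v)e_K+o_P(\varepsilon)\Big\}.
$$

The expression in braces is $O_P(\varepsilon)$ and $\hat{\mathcal I}\to\mathcal I(v)$, so (7) follows.

(d) *Normality.* By (17), it suffices to consider $\sqrt{nh}\,\mathbb P_n\sum_kK_kS_{k,n}$. This is a sum of independent centered terms, each bounded by $CL\varepsilon\to0$. The covariances converge by Lemmas 1 and 2. The Lindeberg theorem applies, jointly for any finite set of kernels. □

PROOF OF COROLLARY 1. Taylor's formula and the symmetry of $K$ give

$$
\theta_K(v)=\theta(v)+\tfrac12h^2\mu_2\theta''(v)+o(h^2),\qquad\theta_{K_1}(v)=h\theta'(v)+o(h^2).
$$

Also $\int KK_1=0$ and $\int K_1^2=\nu_2\mu_2^{-2}$. Now apply Theorem 1. □

PROOF OF THEOREM 2. (a) Let $\Psi_n^*=\sum_kK_kS_k$. By (5),

$$
hE\,\Psi_n\Psi_n^{*T}=h\sum_kE\,K_k^2\int c_kW_k^T\,dN_k\to\nu A.
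$$

With Lemma 1, this shows that $hE\{\Psi_n-A\mathcal I(v)^{-1}\Psi_n^*\}^{\otimes2}$ tends to $\Sigma-\nu A\mathcal I(v)^{-1}A^T$. The limit is therefore nonnegative definite.

(b) Repeat the argument with $\sum_kK_k\int W_k\,dM_k$ in place of $\Psi_n^*$. The terms involving two different members are $O(h)$ by (ii). This proves the inequality. For the identity, (5) and the isometry give

$$
E\Big(S_k\int W_k^T\,dM_k\Bigm|\mathbf U\Big)=E\Big(\int W_k^{\otimes2}\,dN_k\Bigm|\mathbf U\Big)=E\Big\{\Big(\int W_k\,dM_k\Big)^{\otimes2}\Bigm|\mathbf U\Big\},
$$

and it remains to expand the square.

(c) Let $s_k$ be the first coordinate of $S_k$. Then $W_ks_k$ solves (5), so $S_k=W_ks_k$. Put $\pi_k=E(\Delta_k\mid\mathbf U)$, which is the conditional variance of $M_k(\tau)$. Let $M^\perp$ be the residual from the conditional linear regression of $M_k(\tau)$ on $M_l(\tau)$. Then $E\{(M^\perp)^2\mid\mathbf U\}\le(1-\varrho^2)\pi_k$, while (5) gives $E(s_kM^\perp\mid\mathbf U)=\pi_k$.

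By the Cauchy–Schwarz inequality, $E(s_k^2\mid\mathbf U)\ge\pi_k/(1-\varrho^2)$. Thus $\mathcal I\ge\mathcal I_0/(1-\varrho^2)$ almost everywhere, and hence at $v$. Combine this with (b). □

PROOF OF THEOREM 3. The difficulty is to perturb the joint law so that every marginal hazard has exactly the prescribed form. We first do this with a signed measure, and then restore positivity at a cost of $o(1/n)$. Put

$$
\varepsilon=(nh)^{-1/2},\qquad\delta=\theta_{n,\phi}-\theta,\qquad\delta_j(t)=\delta(V_j)^TW_j(t),\qquad S_\delta=\sum_k\delta(V_k)^TS_k.
$$

(a) *A signed solution.* When $\theta$ is replaced by $\theta_{n,\phi}$, the integral $M(a)$ becomes $M(a)-\Gamma(a)$, where

$$
\Gamma(a)=\sum_j\int a_j(e^{\delta_j}-1)r_j\,d\Lambda_{0j}.
$$

We have $|\delta_j|\le C\varepsilon$, and all the $\delta_j$ vanish outside an event of probability $O(h)$. The Cauchy–Schwarz inequality and (5) therefore give

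$$
E\Gamma(a)^2\le C\varepsilon^2\|a\|^2,\qquad|E\Gamma(a)|\le Cn^{-1/2}\|a\|,
$$

$$
|E\Gamma(a)-ES_\delta M(a)|\le C\varepsilon n^{-1/2}\|a\|.
$$

By (v), the bounded bilinear form $E[M(b)\{M(a)-\Gamma(a)\}]$ is coercive on $\mathbb H$ for large $n$. The Lax–Milgram theorem provides $b$ with $\|b\|\le Cn^{-1/2}$ such that $\sigma=M(b)$ satisfies

$$
E[(1+\sigma)\{M(a)-\Gamma(a)\}]=0\qquad\text{for all }a\in\mathbb H.\tag{18}
$$

It follows that $|E(\sigma-S_\delta)M(a)|\le C\varepsilon n^{-1/2}\|a\|$ for all $a$. Since $\sigma-S_\delta$ lies in $M(\mathbb H)$, condition (v) gives $E(\sigma-S_\delta)^2=o(1/n)$.

Put $s=\sum_k\delta(V_k)^TS_{k,n}$. By Lemma 2, $\|s\|_\infty\to0$ and $E(s-S_\delta)^2=o(1/n)$. When $|s|\le1/2$, we have $(1+\sigma)^-\le2(\sigma-s)^2$. Hence

$$
E(\sigma-s)^2=o(1/n),\qquad E(1+\sigma)^-=o(1/n).\tag{19}
$$

(b) *Restoring positivity.* Condition on $\mathbf U$. Let $\mu=(1+\sigma)P(\cdot\mid\mathbf U)$, a signed measure of total mass one, and let $\mu_j$ be its margin for $(X_j,\Delta_j)$. Norms of measures are total variation norms. Put $A_j(t)=\int_0^te^{\theta_{n,\phi}(V_j)^TW_j}\,d\Lambda_{0j}$. Taking indicator functions for $a$ in (18), we find that almost surely

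$$
\mu_j(X_j\in dt,\Delta_j=1)=\mu_j(X_j\ge t)\,dA_j(t).\tag{20}
$$

For a probability measure $G$ on $[0,\tau]$, let $\mathcal T(G)$ be the law of an observation with cumulative hazard $A_j$ that is independently censored by $G$. Extend $\mathcal T$ linearly to signed measures. Take

$$
G(dc)=e^{A_j(c)}\mu_j(X_j\in dc,\Delta_j=0).
$$

Then $\mathcal T(G)$ and $\mu_j$ have the same censored part, and both satisfy (20). So $y(t)=\{\mu_j-\mathcal T(G)\}(X_j\ge t)$ solves $y(t)=\int_t^\tau y\,dA_j$, and it vanishes by Gronwall's inequality. Hence $\mu_j=\mathcal T(G)$, the total mass of $G$ is one, and $\|G^-\|\le C\|\mu^-\|$.

The probability measure $\pi_j=\mathcal T(G^+/\|G^+\|)$ thus has exactly the required hazard, and $\|\pi_j-\mu_j\|\le C\|\mu^-\|$. The probability measure $Q=\mu^+/\|\mu^+\|$ satisfies $\|Q-\mu\|\le2\|\mu^-\|$. Let $Q_j$ be its margins.

Draw a cluster from $Q$. Keep its $j$th observation with probability $\min(1,d\pi_j/dQ_j)$, and otherwise replace it by a draw from the normalized measure $(\pi_j-Q_j)^+$. The resulting law has margins $\pi_j$ and is within $C\|\mu^-\|$ of $\mu$. All these operations can be carried out measurably in $\mathbf U$. Integration over $\mathbf U$ defines $P_{n,\phi}\in\mathcal P$.

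(c) *Local asymptotic normality.* By (19), $\|P_{n,\phi}-(1+\sigma)^+P\|=o(1/n)$. Also,

$$
E\big\{\sqrt{(1+\sigma)^+}-\sqrt{1+s}\big\}^2\le2E(\sigma-s)^2=o(1/n).
$$

So the squared Hellinger distance between $P_{n,\phi}$ and the probability measure $(1+s)P$ is $o(1/n)$. The total variation distance between their $n$-fold products therefore tends to zero.

Since $\|s\|_\infty\to0$, the log-likelihood ratio of the second product is

$$
n\mathbb P_ns-\tfrac12\{1+o(1)\}\,n\mathbb P_ns^2.
$$

Lemma 1 gives $nEs^2\to\int\phi^T\mathcal I(v)\phi$, and the variance of $n\mathbb P_ns^2$ is at most $\|s\|_\infty^2\,nEs^2\to0$. Moreover, $n\mathbb P_n(s-S_\delta)=o_P(1)$. This proves (8). Its linear term is asymptotically $N(0,\int\phi^T\mathcal I(v)\phi)$ by part (d) of the proof of Theorem 1.

(d) *The bounds.* We use Theorems 3.11.2 and 3.11.5 of van der Vaart and Wellner [14]. They concern locally asymptotically normal experiments indexed by a linear subspace of a Hilbert space, and a parameter whose normalized increments converge to a continuous linear map $\dot t$. They give the convolution representation in (a) and the inequality in (b), for the centered normal vector $\Xi$ such that $\mathrm{Var}(x^T\Xi)$ is the squared norm of the functional $x^T\dot t$.

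Here the squared Hilbert norm is $\int\phi^T\mathcal I(v)\phi$, and $\sqrt{nh}\{t_n(\phi)-t_n(0)\}=\int K\phi$. The functional $x^T\int K\phi$ is represented by $K\mathcal I(v)^{-1}x$, whose squared norm is $x^T\mathcal I(v)^{-1}x\int K^2$. This proves assertions (a) and (b).

Finally, by (7), (8) and Lemma 1, the asymptotic covariance of $\sqrt{nh}\{\hat\theta_K(v)-t_n(0)\}$ with the log-likelihood ratio is $\int K\phi$. Le Cam's third lemma then shows that $\sqrt{nh}\{\hat\theta_K(v)-t_n(\phi)\}$ converges in law to $\Xi$ under every $P^n_{n,\phi}$. This proves assertion (c). □
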